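\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\ \hfill$\Box$\par\medskip}

\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Xb}{\mathbb X}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
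\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Sharp Milnor Descent]{A Sharp Milnor Descent Theorem for Cohesive dg-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which commutative squares of graded algebras satisfy descent for cohesive modules, for every choice of differential and curvature. In particular, we remove the flatness and base change hypotheses from the theorem of Ben-Bassat and Block, and replace surjectivity by a necessary and sufficient condition. The criterion holds for arbitrary $\Zb$-gradings, and so covers matrix factorizations. In that generality descent holds up to direct summands, and a class in a Grothendieck group is the only obstruction to descending a given object. For non-negatively graded algebras we also give a necessary and sufficient condition for diagrams of any shape.
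\end{abstract}
\maketitle

\section{Introduction}
One reason for working with dg-categories is that they can be glued, while their homotopy categories usually cannot. Many dg-categories of geometric interest are of the form $\Pc_A$, the category of cohesive modules which Block \cite{B} attached to a curved differential graded algebra $A$. Coherent analytic sheaves, twisted sheaves and higher local systems all arise this way. If negative degrees are allowed in $A$, so do matrix factorizations. It is therefore natural to ask when a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{
A \ar[r]^{f} \ar[d]_{j} & B \ar[d]^{g} \\
C \ar[r]^{l} & D }}
\end{equation}
of curved dgas gives a homotopy Cartesian square of dg-categories. This means that the restriction functor
\[
R:\Pc_A\longrightarrow \Pc_B\times^h_{\Pc_D}\Pc_C
\]
is a quasi-equivalence. Building on the patching theorems of Milnor \cite{M} and Landsburg \cite{L}, Ben-Bassat and Block found sufficient conditions.

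\begin{thm}[{\cite[Theorem 6.7]{BB}}]\label{BBthm}
Let \eqref{square} be a square of non-negatively graded curved dgas over a field of characteristic zero. Then $R$ is a quasi-equivalence provided that
\begin{enumerate}
\item $A^0=B^0\times_{D^0}C^0$;
\item $C^0\to D^0$ is onto;
\item $A$ is a flat $A^0$-module;
\item $Y^0\otimes_{X^0}X\to Y$ is bijective for each arrow $X\to Y$ of the square.
\end{enumerate}
\end{thm}

These hypotheses involve only the underlying graded algebras. We find the best possible theorem of this kind. Call the square \emph{exact} if
\begin{equation}\label{exact}
0\longrightarrow A\xrightarrow{(f,j)} B\oplus C\xrightarrow{g-l} D\longrightarrow 0
\end{equation}
is exact. In that case $S=B\otimes_AC$ is an algebra, generally noncommutative, with product
\begin{equation}\label{product}
(b\otimes c)(b'\otimes c')=bb''\otimes c'+b\otimes c''c'
\quad\text{if } l(c)g(b')=g(b'')+l(c'').
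\end{equation}
Let $J$ be the kernel of the multiplication map $S\to D$. Our main result (Theorem \ref{main}) says that, for a square of non-negatively graded algebras over any commutative ring,
\begin{quote}
\emph{$R$ is a quasi-equivalence for every choice of differentials and curvatures if and only if the square is exact and $1+J^0$ consists of units of $S$.}
\end{quote}
For arbitrary $\Zb$-gradings the same statement holds with Morita equivalence in place of quasi-equivalence. The condition is satisfied by every Cartesian square in which $l$ is onto.

Behind this is a description of the essential image of $R$ for any exact square of curved dgas, with no further hypothesis (Theorem \ref{image}). A gluing map over $D$ has a canonical lift to $S$. The gluing datum descends if and only if this lift is a homotopy equivalence whose torsion vanishes in a certain quotient of a Grothendieck group. The torsion condition is automatic for non-negative gradings, but it can fail for two-periodic complexes on a nodal curve. In Section \ref{diagrams} we give a necessary and sufficient condition for diagrams of arbitrary shape in the non-negatively graded case. Section \ref{manifolds} has applications to complex manifolds. The examples of Section \ref{examples} show that the two restrictions on the grading which remain in our statements cannot be removed.

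Since \cite{BB}, Wei \cite{W} has proved descent for Dolbeault algebras along finite open covers, and along locally finite ones under a boundedness condition. Zeng \cite{Z} has adapted this to foliations. Both use flatness over the degree zero part. Booth and Lazarev \cite{BL} constructed a model structure on curved algebras adapted to Maurer--Cartan categories, in which not every surjection is a fibration. For ordinary derived categories more is known; see \cite[\S16.2]{Lu} and \cite{CL}, and see \cite{G} for non-surjective patching of projective modules. The closest result is that of Land and Tamme \cite[\S1]{LT}. They attach a ring spectrum to a pullback of ring spectra and observe that, in the connective case, a Jacobson radical condition implies patching of perfect modules. For rings concentrated in degree zero, the sufficiency of our condition is thus due to them. Their results do not apply to $\Pc_A$ in general: a curved algebra has no ordinary derived category, and even without curvature $\Pc_A$ is not a quasi-isomorphism invariant (cf.\ \cite{CHL}).

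Several of our tools are borrowed. The algebra $S$ is the noncommutative tensor product of Chen and Xi \cite{CX}, and its relation to a triangular matrix ring is found in \cite{Sh,CX}. The treatment of curved modules in Section \ref{contractible} follows Positselski \cite{P}. Lemma \ref{linearize} adapts Higman's linearization trick \cite{H}. That the obstruction lies in a Grothendieck group, and vanishes on $V\oplus V[1]$, is in the spirit of Thomason \cite{Th}. The induction in Section \ref{diagrams} is a variant of the one in Block's representability theorem \cite{B}.

\section{Review of Basic Definitions}\label{review}
Fix a commutative ground ring $k$. Algebras are unital and $\Zb$-graded, and modules are graded right modules unless we say otherwise. A free module has a homogeneous basis.

A \emph{curved dga} is an algebra $A$ with a derivation $d$ of degree one and an element $h\in A^2$ such that $d^2=[h,-]$ and $dh=0$. A \emph{connection} on an $A$-module $E$ is a $k$-linear map $\Eb$ of degree one with
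\[
\Eb(ea)=\Eb(e)a+(-1)^{|e|}e\,da .
\]
We call $(E,\Eb)$ a \emph{curved module} if $\Eb^2e+eh=0$ for all $e$. Curved modules form a dg-category, whose morphisms are the $A$-linear maps with differential $du=\Eb'u-(-1)^{|u|}u\Eb$. The shift $E[1]$ has connection $-\Eb$. The cone of a closed map $u:E\to E'$ of degree zero is $E'\oplus E[1]$, with connection $\left(\begin{smallmatrix}\Eb'&u\\0&-\Eb\end{smallmatrix}\right)$. It is contractible if and only if $u$ is a homotopy equivalence.

\begin{defn}
A \emph{cohesive module} is a curved module which is finitely generated and projective over the graded algebra $A$. These form the dg-category $\Pc_A$.
\end{defn}

Suppose that $A$ is non-negatively graded. By the graded Nakayama lemma, $-\otimes_{A^0}A$ and $-\otimes_AA^0$ are inverse bijections between the isomorphism classes of finitely generated projective graded modules over $A^0$ and over $A$. So in this case we recover the definition of \cite{B,BB}. For a commutative ring $O$ and $w\in O$, the curved dga $(O[u^{\pm1}],0,-wu)$ with $|u|=2$ gives the matrix factorizations of $w$.

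We write $\Ho$ for the homotopy category. A dg-functor is \emph{quasi-fully faithful} if it is a quasi-isomorphism on morphism complexes. Such a functor is a \emph{quasi-equivalence} if it is essentially surjective on homotopy categories. We call it a \emph{Morita equivalence} if every object of the target homotopy category is a retract of an object in the image. For pretriangulated dg-categories this is the usual notion.

A morphism $A\to B$ of curved dgas is a pair $(f,\omega)$, where $f$ is an algebra map and $\omega\in B^1$, such that
\[
f(da)=df(a)+[\omega,f(a)],\qquad f(h_A)=h_B+d\omega+\omega^2.
\]
Composition is given by $(g,\omega')(f,\omega)=(gf,\omega'+g(\omega))$. Replacing $B$ by the isomorphic curved dga $(B,d+[\omega,-],h_B+d\omega+\omega^2)$ makes $\omega$ zero. All our diagrams have an initial vertex $A$, and doing this at each vertex makes every $\omega$ in the diagram zero. We shall always assume this done. The pullback of $E$ is then $E_B=E\otimes_AB$ with its natural connection, and the pullback of a map $u$ is written $u_B$.

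A \emph{curved structure} on a diagram of graded algebras is a lift of it to a diagram of curved dgas. The \emph{trivial} structure has $d=0$ and $h=0$ at each vertex.

\section{Contractible Modules}\label{contractible}
For a curved dga $A$, let $\wh A$ be the algebra obtained by adjoining an element $\delta$ of degree one subject to $[\delta,a]=da$ and $\delta^2=h$. It is free on $1,\delta$ as a left and as a right $A$-module. The formula $e\delta=-(-1)^{|e|}\Eb e$ identifies curved modules with $\wh A$-modules, and closed maps of degree zero with $\wh A$-linear maps of degree zero. Under this identification $E_B=E\otimes_{\wh A}\wh B$.

A bounded complex $(Q,\partial)$ of $\wh A$-modules has a totalization $\Tot Q=\bigoplus_n Q^n[-n]$. This is a curved module, whose connection is $\partial$ plus the shifted connections of the terms.

\begin{lem}\label{proj}\
\begin{enumerate}
\item For $E\in\Pc_A$ we have $\Cone(\id_E)\cong E[1]\otimes_A\wh A$.
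\item The contractible objects of $\Pc_A$ are exactly the finitely generated projective $\wh A$-modules.
\item The totalization of a bounded exact complex of cohesive modules is contractible.
\end{enumerate}
\end{lem}
\begin{pf}
A closed map of degree zero from $\Cone(\id_E)$ to a curved module $E'$ is a pair $(d\eta,\eta)$, where $\eta:E[1]\to E'$ is any $A$-linear map of degree zero. This proves (1). A contractible $E$ is a retract of $\Cone(\id_E)$, so it is finitely generated and projective over $\wh A$. Conversely, a finitely generated projective $\wh A$-module $E$ is cohesive. It is contractible because the surjection $\Cone(\id_E)[-1]\to E$ splits.

In (3) the complex splits over $A$, so there is an $A$-linear $\eta$ with $\partial\eta+\eta\partial=1$. On the totalization, $d\eta-1$ maps $Q^n$ to $Q^{n-1}$ and is therefore nilpotent. Hence $d\eta$ is invertible, and $(d\eta)^{-1}\eta$ is a contraction.
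\end{pf}

Let $K_0(\wh A)$ be the Grothendieck group of finitely generated projective graded $\wh A$-modules. It is a $\Zb[t^{\pm1}]$-module, with $t$ acting by the shift. In analogy with Whitehead torsion, define the \emph{torsion} of a homotopy equivalence $u:X\to Y$ in $\Pc_A$ by
\[
\tau(u)=[\Cone(u)]-[\Cone(\id_X)]\in K_0(\wh A).
\]
It commutes with pullback. It depends only on the homotopy class of $u$, since homotopic maps have isomorphic cones.

\begin{lem}\label{torsion}
Let $u:X\to Y$ and $v:Y\to Z$ be homotopy equivalences in $\Pc_A$.
\begin{enumerate}
\item We have $\tau(vu)=\tau(u)+\tau(v)$.
\item There is an isomorphism $X\oplus\Cone(u)\to Y\oplus\Cone(\id_X)$ of $\wh A$-modules whose component $X\to Y$ is $u$.
\end{enumerate}
\end{lem}
\begin{pf}
The cone of $\left(\begin{smallmatrix}u&1\\0&v\end{smallmatrix}\right):X\oplus Y\to Y\oplus Z$ is an extension of $\Cone(v)$ by $\Cone(u)$. By row and column operations it is isomorphic to $\Cone(vu)\oplus\Cone(\id_Y)$. This gives (1). For (2), consider the exact sequence of $\wh A$-modules
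\[
0\to X\to Y\oplus\Cone(\id_X)\to\Cone(u)\to0
\]
with maps $x\mapsto(ux,-x,0)$ and $(y,x,x')\mapsto(y+ux,x')$. It splits by Lemma \ref{proj}(2).
\end{pf}

\begin{lem}\label{nakayama}
Let $S\to D$ be a surjection of curved dgas with kernel $J$, and suppose that $1+J^0$ consists of units. If $u$ is a closed map of degree zero in $\Pc_S$ and $u_D$ is a homotopy equivalence, then so is $u$.
\end{lem}
\begin{pf}
Lift a contraction of $\Cone(u)_D$ to an $S$-linear endomorphism $\eta$ of $\Cone(u)$. Then $d\eta$ has degree zero and is the identity modulo $J$. It is enough to show that every such endomorphism of a finitely generated projective module is invertible. Extending by the identity on a complement, we may assume the module is free. The first diagonal entry of the matrix lies in $1+J^0$, so it is a unit. Its Schur complement is a smaller matrix of the same kind, and we conclude by induction.
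\end{pf}

\section{Homotopy Fiber Products}
Let \eqref{square} be a square of curved dgas. We use the standard model for $\Qc=\Pc_B\times^h_{\Pc_D}\Pc_C$; see \cite[\S4]{BB}. An object is a triple $V=(M,N,\phi)$, where $M\in\Pc_B$, $N\in\Pc_C$, and $\phi:M_D\to N_D$ is a homotopy equivalence. A morphism $V\to V'$ of degree $n$ is a triple
\[
(\mu,\nu,\gamma)\in\Pc_B^n(M,M')\oplus\Pc_C^n(N,N')\oplus\Pc_D^{n-1}(M_D,N'_D).
\]
Our signs are
\begin{align*}
d(\mu,\nu,\gamma)&=(d\mu,\ d\nu,\ \phi'\mu_D-\nu_D\phi-d\gamma),\\
(\mu',\nu',\gamma')(\mu,\nu,\gamma)&=(\mu'\mu,\ \nu'\nu,\ \gamma'\mu_D+(-1)^{|\nu'|}\nu'_D\gamma).
\end{align*}
We put $V[1]=(M[1],N[1],\phi[1])$ and $R(E)=(E_B,E_C,\id_{E_D})$. We say that $V$ \emph{descends} if it is homotopy equivalent to some $R(E)$.

\begin{lem}[cf.\ {\cite[\S4]{BB}}]\label{componentwise}
A closed morphism $(\mu,\nu,\gamma)$ of degree zero is a homotopy equivalence if and only if $\mu$ and $\nu$ are.
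\end{lem}
\begin{pf}
The projections to $\Pc_B$ and $\Pc_C$ are dg-functors, which gives one implication. For the other, the five lemma shows that composition with $(\mu,\nu,\gamma)$ is a quasi-isomorphism $\Qc(W,V)\to\Qc(W,V')$ for every $W$.
\end{pf}

A \emph{stabilization} of $V$ is an object $(M\oplus P,N\oplus P',\phi')$ in which $P$ and $P'$ are contractible and the component $M_D\to N_D$ of $\phi'$ is $\phi$. The inclusions of $M$ and $N$ intertwine $\phi$ and $\phi'$ up to homotopy. So every stabilization of $V$ is homotopy equivalent to $V$.

\section{Patching of Complexes}\label{patching}
Throughout this section we make the following assumption.

\begin{ass}\label{exactass}
The square \eqref{square} is exact. That is, $A=B\times_DC$ and $D=g(B)+l(C)$.
\end{ass}

\subsection{The algebra $S$}
Define $S$ to be the quotient of the free product of the $k$-algebras $B$ and $C$ by the relations
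\begin{equation}\label{relations}
\textstyle\sum_r c_rb_r=0\quad\text{whenever}\quad\sum_r l(c_r)g(b_r)=0\text{ in }D .
\end{equation}
The maps $g$ and $l$ induce an algebra map $\varepsilon:S\to D$, whose kernel we call $J$. The formula $s(l(c)g(b))=cb$ defines a map of $(C,B)$-bimodules
\[
s:D\to S,\qquad s(1)=1,\qquad \varepsilon s=\id .
\]
The two maps $A\to S$ agree. The next lemma, whose first assertion is due to Chen and Xi \cite{CX}, shows that $S$ is the algebra described in the introduction.

\begin{lem}\label{tensor}
Multiplication $B\otimes_AC\to S$ is bijective, and the product of $S$ is given by \eqref{product}. As a graded $k$-module, $J\cong\coker f\otimes_A\coker j$.
\end{lem}
\begin{pf}
If $l(c)g(b')=g(b'')+l(c'')$, then applying $s$ gives $cb'=b''+c''$ in $S$. This proves surjectivity and \eqref{product}.

Let $\Omega$ be the kernel of the multiplication $C\otimes_AC\to C$. Tensoring \eqref{exact} with $C$ shows that $g\otimes1$ identifies $B\otimes_AC$ with the quotient of $D\otimes_AC$ by the image of $\Omega$. This quotient is a left $C$-module. So both $B$ and $C$ act on the left of $B\otimes_AC$, and $c\cdot(b\otimes c')$ is the class of $l(c)g(b)\otimes c'$. The relations \eqref{relations} hold for these actions, so $S$ acts. As $bc\cdot(1\otimes1)=b\otimes c$, the multiplication map is injective.

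Finally, $S=J\oplus s(D)$ and $s(D)=B\otimes1+1\otimes C$.
\end{pf}

Let $M$ be a $B$-module and $N$ a $C$-module. Composition with $1\otimes s:N\otimes_CD\to N\otimes_CS$ gives a map
\[
s:\Hom_D(M_D,N_D)=\Hom_B(M,N_D)\to\Hom_B(M,N_S)=\Hom_S(M_S,N_S).
\]
For $\mu$ linear over $B$, $\nu$ linear over $C$, and $E$ an $A$-module, the definition gives
\begin{equation}\label{srules}
s(\phi)_D=\phi,\qquad s(\nu_D\phi\mu_D)=\nu_S\,s(\phi)\,\mu_S,\qquad s(\id_{E_D})=\id_{E_S}.
\end{equation}
In the last formula $M=E_B$ and $N=E_C$.

Suppose that the square has a curved structure. The derivations of $B$ and $C$ extend to the free product and preserve the relations \eqref{relations}. So $S$ is a curved dga, whose curvature is the image of $h_A$. Both $\varepsilon$ and $s$ commute with $d$. Hence $s(d\phi)=d\,s(\phi)$ when $M$ and $N$ are curved modules.

\subsection{Complexes of graded modules}
In this subsection there are no connections. Complexes are taken in the abelian category of graded modules. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projectives. Equivalently, it is compact in the derived category \cite[\S5]{Ke}.

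\begin{prop}\label{patch}
Let $M$ and $N$ be finitely generated projective modules over $B$ and $C$. Let $\phi:M_D\to N_D$ be a map of degree zero such that $s(\phi)$ is bijective. Then the complex of $A$-modules
\[
X=[\,M\oplus N\to N_D\,],\qquad (m,n)\mapsto\phi(m\otimes1)-n\otimes1,
\]
placed in degrees $0$ and $1$, is perfect. Moreover, let $\theta:Q\to X$ be a quasi-isomorphism from a bounded above complex of projective $A$-modules. Then the maps $Q_B\to M$ and $Q_C\to N$ induced by $\theta$ are quasi-isomorphisms.
\end{prop}
\begin{pf}
Consider the algebra map
\[
\Lambda=\begin{pmatrix}C&D\\0&B\end{pmatrix}\longrightarrow\Sigma=\begin{pmatrix}S&S\\S&S\end{pmatrix},\qquad
\begin{pmatrix}c&x\\0&b\end{pmatrix}\mapsto\begin{pmatrix}c&s(x)\\0&b\end{pmatrix}.
\]
Let $e_1,e_2\in\Lambda$ be the diagonal idempotents, and let $\sigma=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Form the complexes of finitely generated projective $\Lambda$-modules
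\[
T=[\,e_2\Lambda\xrightarrow{\ \sigma\ }e_1\Lambda\,],\qquad
U=[\,M\otimes_Be_2\Lambda\xrightarrow{\ \phi\ }N\otimes_Ce_1\Lambda\,]
\]
in degrees $-1$ and $0$. The algebra $A$ acts on the left of $T$. Put $\Gamma W=\Hom_\Lambda(T,W)$, with maps of all internal degrees. This is the shifted cone of $\sigma:We_1\to We_2$, and $\Gamma U\cong X$.

For any complex $Y$ of $A$-modules we have
\[
\Gamma(Y\otimes_AT)\cong Y\otimes_A[\,B\oplus C\to D\,].
\]
By \eqref{exact}, the unit $Y\to\Gamma(Y\otimes_AT)$ is a quasi-isomorphism if the terms of $Y$ are projective. Hence $-\otimes^{\mathbf L}_AT$ is fully faithful on derived categories.

Let $W$ be the cone of the map $Q\otimes_AT\to U$ adjoint to $\theta$. It is a bounded above complex of projective $\Lambda$-modules. The complex $\Gamma W$ is acyclic, because $\theta$ and the unit are quasi-isomorphisms. The complex $W\otimes_\Lambda\Sigma$ is also acyclic. Indeed, the differentials of $T\otimes_\Lambda\Sigma$ and $U\otimes_\Lambda\Sigma$ are two copies of $\id_S$ and of $s(\phi)$ respectively, and so are bijective.

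We claim that $W$ is acyclic. Suppose not, and let $H$ be its top nonzero cohomology module. Right exactness of the tensor product gives $H\otimes_\Lambda\Sigma=0$. Since $\Gamma W$ is acyclic, $\sigma$ identifies the $C$-module $He_1$ with the $B$-module $He_2$. The two actions satisfy \eqref{relations}, because $c\sigma b=\left(\begin{smallmatrix}0&l(c)g(b)\\0&0\end{smallmatrix}\right)$ in $\Lambda$. So $He_1$ is an $S$-module, and $H$ is the restriction to $\Lambda$ of the $\Sigma$-module of row vectors over $He_1$. But then $H$ is a retract of $H\otimes_\Lambda\Sigma=0$, a contradiction.

Thus $Q\otimes_AT\to U$ is a homotopy equivalence. Extend scalars along the projections $\Lambda\to B$ and $\Lambda\to C$. Up to shift and sign we get the maps $Q_B\to M$ and $Q_C\to N$, which are therefore quasi-isomorphisms. Finally, $-\otimes^{\mathbf L}_AT$ is fully faithful, preserves direct sums, and sends $X$ to the compact object $U$. So $X$ is compact.
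\end{pf}

\section{Descent}
Until the statement of Theorem \ref{main}, the square \eqref{square} is a square of curved dgas satisfying Assumption \ref{exactass}, and $V=(M,N,\phi)$ is an object of $\Qc$.

\begin{lem}\label{strict}
If $s(\phi)$ is bijective, then $V$ descends.
\end{lem}
\begin{pf}
Since $\phi$ is closed, the complex $X$ of Proposition \ref{patch} is a complex of $\wh A$-modules. It is perfect over $A$. We first resolve it by a bounded complex of cohesive modules.

Suppose we have a bounded complex $Q^{\ge n}$ of finitely generated free $\wh A$-modules and a map $Q^{\ge n}\to X$ whose cone has no cohomology in degrees $\ge n$. For $n=2$ the zero complex will do. The cone is perfect over $A$. So its cohomology in degree $n-1$ is finitely generated over $A$, and hence over $\wh A$. We kill it by adjoining a finitely generated free $\wh A$-module $Q^{n-1}$. Continuing in this way gives a quasi-isomorphism $\theta:Q\to X$ of complexes of $\wh A$-modules.

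Over $A$, the complex $Q$ is homotopy equivalent to a bounded complex of projectives. So $\coker(Q^{n-1}\to Q^n)$ is finitely generated and projective over $A$ for $n\ll0$. Replace $Q^n$ by this cokernel and the lower terms by zero. Now $Q$ is a bounded complex of cohesive modules, and $\theta$ is still a quasi-isomorphism.

Let $E=\Tot Q\in\Pc_A$. Write $\theta^0=(\mu,\nu):Q^0\to M\oplus N$ and $\theta^1=\gamma:Q^1\to N_D$. Extend these maps by zero to $E$, and then linearly to
\[
\mu:E_B\to M,\qquad \nu:E_C\to N,\qquad \gamma:E_D\to N_D .
\]
Because $\theta$ is an $\wh A$-linear chain map, $\mu$ and $\nu$ are closed and $d\gamma=\gamma\partial=\phi\mu_D-\nu_D$. So $(\mu,\nu,\gamma):R(E)\to V$ is closed. By Proposition \ref{patch}, the cones of $\mu$ and $\nu$ are totalizations of bounded exact complexes of cohesive modules. They are contractible by Lemma \ref{proj}(3). Now apply Lemma \ref{componentwise}.
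\end{pf}

\begin{defn}
Suppose that $s(\phi)$ is a homotopy equivalence. The \emph{obstruction} $o(V)$ is the class of $\tau(s(\phi))$, or equivalently of $\Cone(s(\phi))$, in
\[
\overline K=\coker\bigl(K_0(\wh B)\oplus K_0(\wh C)\to K_0(\wh S)\bigr).
\]
\end{defn}

\begin{lem}\label{stabilize}
Suppose that $s(\phi)$ is a homotopy equivalence and $o(V)=0$. Then $V$ has a stabilization $(M',N',\phi')$ such that $s(\phi')$ is homotopic to an isomorphism of $\wh S$-modules.
\end{lem}
\begin{pf}
Every free $\wh B$-module or $\wh C$-module is pulled back from a free $\wh A$-module. Choose $L$ with $\Cone(\id_M)\oplus L\cong F_B$, where $F$ is a finitely generated free $\wh A$-module. Put $K=\Cone(s(\phi))\oplus L_S$. Lemma \ref{torsion}(2) gives an isomorphism
\begin{equation}\label{firstiso}
M_S\oplus K\longrightarrow N_S\oplus F_S
\end{equation}
whose component $M_S\to N_S$ is $s(\phi)$.

By hypothesis $[K]=[(P_1)_S]-[(P_2)_S]+[(P_3)_S]-[(P_4)_S]$, where $P_1,P_2$ are finitely generated projective over $\wh B$ and $P_3,P_4$ over $\wh C$. By adding complements we may take $P_2$ and $P_3$ to be free. Then $(P_2)_S$ comes from $\wh C$ and $(P_3)_S$ comes from $\wh B$. So $[K]=[P_S]-[P'_S]$ for some contractible $P\in\Pc_B$ and $P'\in\Pc_C$. After adding to $P$ and $P'$ the pullbacks of one free $\wh A$-module, we have $K\oplus P'_S\cong P_S$.

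Adding $P'_S$ to both sides of \eqref{firstiso} gives an isomorphism
\[
\Phi:(M\oplus P)_S\longrightarrow(N\oplus F_C\oplus P')_S .
\]
Its component $M_S\to N_S$ is $s(\phi)$. Every other component is closed and has contractible source or target. So $\Phi$ is homotopic to $s(\phi\oplus0)$.
\end{pf}

The isomorphism $\Phi$ need not be in the image of $s$. A second stabilization takes care of this.

\begin{lem}\label{linearize}
Suppose that $s(\phi)$ is homotopic to an isomorphism $\Phi$ of $\wh S$-modules. Then $V$ has a stabilization $(M',N',\phi')$ such that $s(\phi')$ is bijective.
\end{lem}
\begin{pf}
All maps in this proof are closed of degree zero, and $F,F',G$ are finitely generated free $\wh A$-modules. Let $\iota:M\to F_B$ be the inclusion into $\Cone(\id_M)$ followed by a split embedding. Let $\pi:F'_C\to N$ be a surjection. The null-homotopic map $\Phi-s(\phi)$ factors through $\iota_S$. As $F_S$ is projective, we can write
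\[
\Phi-s(\phi)=\pi_S\,w\,\iota_S\qquad\text{with}\quad w:F_S\to F'_S .
\]
By Lemma \ref{tensor}, each matrix entry of $w$ is a finite sum $w_{pq}=\sum_rb_{pqr}c_{pqr}$, with homogeneous $b_{pqr}\in B$ and $c_{pqr}\in\wh C$. Let $(e_q)$ and $(e'_p)$ be the bases of $F$ and $F'$. Let $G$ have a basis $(v_{pqr})$ with $|v_{pqr}|=|e'_p|+|b_{pqr}|$. Define
\[
\alpha:F_C\to G_C,\quad e_q\mapsto\sum_{p,r}v_{pqr}c_{pqr},\qquad
\beta:G_B\to F'_B,\quad v_{pqr}\mapsto e'_pb_{pqr}.
\]
Then $w=\beta_S\alpha_S$. Put $M'=M\oplus G_B$ and $N'=N\oplus G_C$, and define
\[
\phi'=\begin{pmatrix}\phi&-\pi_D\beta_D\\ \alpha_D\iota_D&1\end{pmatrix},
\qquad\text{so that}\qquad
s(\phi')=\begin{pmatrix}s(\phi)&-\pi_S\beta_S\\ \alpha_S\iota_S&1\end{pmatrix}.
\]
The second formula follows from \eqref{srules}, since each off-diagonal entry is a map defined over $B$ followed by a map defined over $C$. The Schur complement of the entry $1$ in $s(\phi')$ is $s(\phi)+\pi_Sw\iota_S=\Phi$. Hence $s(\phi')$ is bijective.
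\end{pf}

\begin{thm}\label{image}
Let \eqref{square} be an exact square of curved dgas. Then $R$ is quasi-fully faithful, and the following hold for every $V=(M,N,\phi)$.
\begin{enumerate}
\item $V$ descends if and only if $s(\phi)$ is a homotopy equivalence and $o(V)=0$.
\item $V$ is a retract in $\Ho\Qc$ of some $R(E)$ if and only if $s(\phi)$ is a homotopy equivalence. In that case $V\oplus V[1]$ descends.
\item If the four algebras are non-negatively graded, then $V$ descends if and only if $s(\phi)$ is a homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{pf}
Let $E,E'\in\Pc_A$. Applying the exact functor $\Hom_A(E,E'\otimes_A-)$ to \eqref{exact} gives an exact sequence of complexes
\[
0\to\Pc_A(E,E')\to\Pc_B(E_B,E'_B)\oplus\Pc_C(E_C,E'_C)\to\Pc_D(E_D,E'_D)\to0 .
\]
The shifted cone of the surjection is $\Qc(RE,RE')$. So $R$ is quasi-fully faithful.

For a closed morphism $(\mu,\nu,\gamma):V'\to V$ of degree zero, \eqref{srules} gives
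\begin{equation}\label{natural}
s(\phi)\mu_S-\nu_Ss(\phi')=d\,s(\gamma).
\end{equation}
So $V\mapsto s(\phi)$ is a functor from $\Ho\Qc$ to the category of arrows of $\Ho\Pc_S$. It sends $R(E)$ to an identity arrow, and a retract of an isomorphism is an isomorphism. This proves necessity in (2) and (3).

If $(\mu,\nu,\gamma):R(E)\to V$ is a homotopy equivalence, then \eqref{natural} and Lemma \ref{torsion}(1) give $\tau(s(\phi))=\tau(\nu)_S-\tau(\mu)_S$. Hence $o(V)=0$, which proves necessity in (1). For sufficiency apply Lemmas \ref{stabilize}, \ref{linearize} and \ref{strict} in turn.

Now suppose only that $s(\phi)$ is a homotopy equivalence, and let $K$ be its cone. As an $S$-module, $K=N_S\oplus M_S[1]$. By Lemma \ref{proj}(1),
\[
[K]+[K[1]]=[\Cone(\id_K)]=[(N[1]\otimes_C\wh C)_S]+[(M[2]\otimes_B\wh B)_S].
\]
Therefore $o(V\oplus V[1])=(1+t)\,o(V)=0$, and (2) follows from (1).

If the algebras are non-negatively graded, so are $\wh B$, $\wh C$ and $\wh S$. The graded Nakayama lemma then gives $K_0(\wh S)=K_0(S^0)[t^{\pm1}]$, where $K_0(S^0)$ is the ordinary Grothendieck group. The same holds for $B$ and $C$, compatibly with pullback. Thus
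\[
\overline K=\coker\bigl(K_0(B^0)\oplus K_0(C^0)\to K_0(S^0)\bigr)[t^{\pm1}].
\]
Multiplication by $1+t$ is injective on Laurent polynomials with coefficients in any abelian group. So $o(V)=0$, and (3) follows from (1).
\end{pf}

We can now prove the main theorem.

\begin{thm}\label{main}
For a commutative square \eqref{square} of $\Zb$-graded algebras, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is a Morita equivalence for every curved structure on the square.
\item[(b)] $R$ is a Morita equivalence for the trivial structure.
\item[(c)] The square is exact, and $1+J^0$ consists of units of $S$. In other words, it is exact and $J^0$ lies in the Jacobson radical of $S^0$.
\end{enumerate}
If the algebras are non-negatively graded, these are also equivalent to:
\begin{enumerate}
\item[(d)] $R$ is a quasi-equivalence for every curved structure on the square.
\end{enumerate}
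\end{thm}
\begin{pf}
Assume (c), fix a curved structure, and let $(M,N,\phi)\in\Qc$. Since $s(\phi)_D=\phi$, Lemma \ref{nakayama} shows that $s(\phi)$ is a homotopy equivalence. Theorem \ref{image} now gives (a), and also (d) in the non-negatively graded case. Clearly (d) implies (a), and (a) implies (b).

Assume (b). Give $A$, and the other free modules below, the zero connection. The complex $\Pc_A(A,A)$ is $A$ with zero differential. The cohomology of $\Qc(RA,RA)$ is $\ker(g-l)\oplus\coker(g-l)[-1]$, and $R$ maps $A$ into the first summand by $(f,j)$. Since $R$ is quasi-fully faithful, the square is exact.

Let $x\in J^0$, and write $1+x=\sum_rb_rc_r$ with homogeneous factors. As in Lemma \ref{linearize}, there are a finitely generated free $A$-module $G$ and maps $\alpha:C\to G_C$ and $\beta:G_B\to B$ of degree zero with $\beta_S\alpha_S=1+x$. Put
\[
\phi=\begin{pmatrix}0&-\beta_D\\ \alpha_D&1\end{pmatrix},
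\qquad\text{so that}\qquad
s(\phi)=\begin{pmatrix}0&-\beta_S\\ \alpha_S&1\end{pmatrix}.
\]
The Schur complements are $1$ and $1+x$. So $\phi$ is invertible, and $(B\oplus G_B,C\oplus G_C,\phi)$ is an object of $\Qc$. By (b) and Theorem \ref{image}(2), $s(\phi)$ is a homotopy equivalence. All connections vanish, so it is bijective. Hence $1+x$ is a unit.
\end{pf}

\begin{cor}\label{milnor}
Let \eqref{square} be a Cartesian square of curved dgas.
\begin{enumerate}
\item If $l$ is onto, then $S=D$ and $R$ is a Morita equivalence. An object $V$ descends if and only if $o(V)=0$.
\item Suppose that the algebras are non-negatively graded, that $C^0\to D^0$ is onto, and that $D=g(B)+l(C)$. Then $R$ is a quasi-equivalence.
\end{enumerate}
\end{cor}
\begin{pf}
In (1) the map $f$ is onto, so $J=0$ by Lemma \ref{tensor}. In (2) it is onto in degree zero, so $J^0=0$. Apply Theorems \ref{main} and \ref{image}.
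\end{pf}

\begin{rem}
Under the hypotheses of Theorem \ref{BBthm}, the sequence \eqref{exact} is obtained from its degree zero part by applying the exact functor $-\otimes_{A^0}A$. So that theorem is a special case of Corollary \ref{milnor}(2).
\end{rem}

\section{Descent for Arbitrary Diagrams}\label{diagrams}
In this section $k$ is a field and $I$ is a small category. We consider a diagram $i\mapsto A_i$ of curved dgas together with compatible maps $A\to A_i$.

By a theorem of Arkhipov and {\O}rsted \cite[\S4]{AO}, which extends \cite{BHW}, the homotopy limit of a cosimplicial dg-category is its dg-category of twisted complexes. Applied to the cosimplicial replacement of $i\mapsto\Pc_{A_i}$, this gives the following model for $\holim\Pc_{A_i}$. The signs are those of \cite[\S3]{W}.

Let $(V_i)$ and $(V'_i)$ be families of objects of the categories $\Pc_{A_i}$. A \emph{cochain} $u$ of length $n$ and internal degree $q$ assigns to each string $i_0\leftarrow\dots\leftarrow i_n$ an $A_{i_n}$-linear map $u_{i_0\dots i_n}:V_{i_n}\to V'_{i_0}$ of degree $q$. Its total degree is $n+q$. For $v$ of length $m$, put
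\begin{gather*}
(u\cdot v)_{i_0\dots i_{n+m}}=(-1)^{qm}u_{i_0\dots i_n}v_{i_n\dots i_{n+m}},\\
(\check\delta u)_{i_0\dots i_{n+1}}=\sum_{r=1}^n(-1)^ru_{i_0\dots\wh{i_r}\dots i_{n+1}},\qquad
\partial u=\check\delta u+(-1)^ndu .
\end{gather*}
An object $V$ is a family $(V_i)$ with an element $a$ of total degree one, having components of all lengths $n\ge1$, such that $\partial a+a\cdot a=0$. The components of length one must induce homotopy equivalences $(V_{i_1})_{A_{i_0}}\to V_{i_0}$. The morphism complex is the product over $n\geq0$ of the spaces of cochains, with differential $u\mapsto\partial u+a'\cdot u-(-1)^{|u|}u\cdot a$. The object $R(E)$ consists of the modules $E_{A_i}$ and the natural maps between them.

We shall use two features of this model. First, a closed morphism of degree zero is a homotopy equivalence if its components of length zero are. This is proved like Lemma \ref{componentwise}, using the complete filtration by length. Second, we have an identification of complexes
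\begin{equation}\label{adjunction}
\Hom(RE,V)=\Hom_A(E,\Gamma V),\qquad
\Gamma V=\prod_{n\ge0}\ \prod_{i_0\leftarrow\dots\leftarrow i_n}V_{i_0}[-n].
\end{equation}
Here $\Gamma V$ is a curved $A$-module. Its connection $\Xb$ sends an element $x$ of length $n$ to the sum of three terms: $a\cdot x$, the element $\sum_{r=1}^{n+1}(-1)^rx_{i_0\dots\wh{i_r}\dots i_{n+1}}$, and $(-1)^n$ times the connections of the $V_{i_0}$ applied to $x$.

We write $C^\bullet(I,-)$ for the standard cochain complex which computes the derived limits over $I$.

\begin{thm}\label{general}
For a diagram $A\to(A_i)_{i\in I}$ of non-negatively graded algebras, the following are equivalent.
\begin{enumerate}
\item[(a)] $R:\Pc_A\to\holim\Pc_{A_i}$ is a quasi-equivalence for every curved structure.
\item[(b)] $R$ is a quasi-equivalence for the trivial structure.
\item[(c)] The map $A^p\to C^\bullet(I,A^p_\bullet)$ is a quasi-isomorphism for each $p\ge0$, and the functor $R^0:\Pc_{A^0}\to\holim\Pc_{A_i^0}$ on perfect complexes is a quasi-equivalence.
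\end{enumerate}
\end{thm}
\begin{pf}
Clearly (a) implies (b). For the trivial structure, the degree zero part of the diagram is a retract of the whole, so $R^0$ is a retract of $R$. Also $\Hom(RA,RA)=\prod_pC^\bullet(I,A^p_\bullet)[-p]$. Hence (b) implies (c).

Assume (c) and fix a curved structure. Filter a finitely generated projective module $E$ by $F^pE=EA^{\ge p}$, and write $\bar E=E/F^1E$. Then $\gr^pE=\bar E\otimes_{A^0}A^p$. The filtrations of the $V_i$ give a complete filtration of $\Gamma V$. The complex $\gr^p\Gamma V$ is given by the same formulas as $\Gamma V$, with $\bar V_i\otimes_{A_i^0}A_i^p$ in place of $V_i$. It is therefore a dg-functor of the reduction $\bar V\in\holim\Pc_{A_i^0}$. Its value on $R^0\bar E$ is $\bar E\otimes_{A^0}C^\bullet(I,A^p_\bullet)$. So, by (c), every homotopy equivalence $\bar\theta:R^0\bar E\to\bar V$ induces quasi-isomorphisms
\begin{equation}\label{grqis}
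\bar E\otimes_{A^0}A^p\to\gr^p\Gamma V,\qquad e\otimes x\mapsto\bar\theta(e)x .
\end{equation}

Take $V=RE$ and $\bar\theta=\id$. For $E'\in\Pc_A$, the map
\[
\Hom_A(E',E)\to\Hom_A(E',\Gamma RE)
\]
is a map of complete filtered complexes. On $\gr^p$ it is $\Hom_{A^0}(\bar E',-)$ applied to \eqref{grqis}. So it is a quasi-isomorphism, and $R$ is quasi-fully faithful by \eqref{adjunction}.

Now let $V$ be arbitrary. By (c) we can choose $\bar E\in\Pc_{A^0}$ and a homotopy equivalence $\bar\theta:R^0\bar E\to\bar V$. Put $E=\bar E\otimes_{A^0}A$. Writing $\bar E$ as a summand of a free module gives a connection on $E$ with values in $F^1E$. Add to it the differential of $\bar E$, and call the result $\Eb$. Lift $\bar\theta$ to an $A$-linear map $\theta:E\to\Gamma V$. On $Z=\Gamma V\oplus E[1]$ consider
\[
\nabla=\begin{pmatrix}\Xb&\theta\\0&-\Eb\end{pmatrix},\qquad \kappa(z)=\nabla^2z+zh .
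\]
The map $\kappa$ is $A$-linear, commutes with $\nabla$, vanishes on $\Gamma V$, and has values in $F^1Z$. Each complex $\gr^pZ$ is acyclic by \eqref{grqis}.

Suppose that $\kappa$ has values in $F^pZ$, where $p\ge1$. It then defines a cocycle in the acyclic complex $\Hom_{A^0}(\bar E[1],\gr^pZ)$. So there is an $A$-linear map $\eta:E[1]\to F^pZ$ of degree one, which we extend by zero on $\Gamma V$, such that $\kappa+\nabla\eta+\eta\nabla$ has values in $F^{p+1}Z$. The map $\eta^2$ has values in $F^{2p}Z$. After replacing $\nabla$ by $\nabla+\eta$, the new $\kappa$ therefore has values in $F^{p+1}Z$. This step leaves $\Xb$ alone and changes $\theta$ and $\Eb$ by maps into $F^p$.

Since $Z$ is complete the process converges, and in the limit $\kappa=0$. Then $(E,\Eb)$ is cohesive, and $\theta:RE\to V$ is a closed morphism lifting $\bar\theta$. Its components of length zero are homotopy equivalences, by Lemma \ref{nakayama} applied to $A_i\to A_i^0$. So $\theta$ is a homotopy equivalence.
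\end{pf}

\section{The Case of Complex Manifolds}\label{manifolds}
Let $\Ac(X)=(\Ac^{0,\bullet}(X),\bar\partial,0)$ be the Dolbeault algebra of a complex manifold $X$. For a holomorphic function $w$ on $X$, put $\Ac_w(X)=(\Ac^{0,\bullet}(X)[u^{\pm1}],\bar\partial,-wu)$ with $|u|=2$. Cohesive modules over $\Ac_w(X)$ are the Dolbeault version of matrix factorizations.

\begin{thm}
Let $X$ be a complex manifold.
\begin{enumerate}
\item[(a)] Let $Z\subset X$ be a closed complex submanifold and $Z\to Y$ a holomorphic map of complex manifolds. Put $\Ac(X\cup_ZY)=\Ac(Y)\times_{\Ac(Z)}\Ac(X)$. Then
\[
\Pc_{\Ac(X\cup_ZY)}\to\Pc_{\Ac(Y)}\times^h_{\Pc_{\Ac(Z)}}\Pc_{\Ac(X)}
\]
is a quasi-equivalence.
\item[(b)] For an open cover $X=U_1\cup U_2$ and any holomorphic function $w$,
\[
\Pc_{\Ac_w(X)}\to\Pc_{\Ac_w(U_1)}\times^h_{\Pc_{\Ac_w(U_1\cap U_2)}}\Pc_{\Ac_w(U_2)}
\]
is a Morita equivalence.
\end{enumerate}
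\end{thm}
\begin{pf}
(a) A form on $Z$ extends locally in adapted coordinates, and then globally by a partition of unity. So Corollary \ref{milnor}(2) applies.

(b) Let $\rho_1+\rho_2=1$ be a partition of unity subordinate to the cover. It shows that the square is exact. For $b\in\Ac_w(U_1)$ and $c\in\Ac_w(U_2)$ we have $b\otimes c=b\rho_1\otimes c+b\otimes\rho_2c$. Both $b\rho_1$ and $\rho_2c$ extend by zero to $X$. So $J=0$ by Lemma \ref{tensor}, and Theorem \ref{main} applies.
\end{pf}

\begin{rem}
Theorem \ref{BBthm} covers neither case. In (a), its condition (4) fails for $\Ac(X)\to\Ac(Z)$ whenever $Z$ is nonempty of positive codimension, because conormal forms restrict to zero. In (b) there are negative degrees, and the restriction maps are not onto in general.
\end{rem}

\section{Some examples}\label{examples}
In this section $k$ is a field.

\subsection{The radical condition}
The square with $A=k$, $B=k[z]$, $C=k[z^{-1}]$ and $D=k[z^{\pm1}]$ is exact. In $S$ we have $(1\otimes z^{-1})(z\otimes1)=1$, so $1-z\otimes z^{-1}$ is a nonzero idempotent in $J$. Thus the radical condition fails. Correspondingly, no nontrivial line bundle on $\mathbb P^1$ descends to $k$.

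On the other hand, take $A=k$, $B=k[x]/(x^2)$, $C=k[y]/(y^2)$ and $D=k[x,y]/(x,y)^2$, all in degree zero. Then $J$ is spanned by $x\otimes y$ and $J^2=0$. So descent holds, although $J\neq0$ and neither $g$ nor $l$ is onto.

\subsection{A nonzero obstruction}
Let $|u|=2$ and $|z|=0$, and put
\[
B=k[u^{\pm1}],\qquad C=B[z],\qquad D=C/(z^2-z)=B\times B,\qquad A=B\times_DC,
\]
with the trivial structure. Then $\Pc_A$ consists of the two-periodic complexes of vector bundles on an affine nodal curve. Conditions (1)--(4) of Theorem \ref{BBthm} all hold, and $S=D$.

Here $\delta$ generates a nilpotent ideal, which does not affect $K_0$. Hence $K_0(\wh B)=K_0(\wh C)=\Zb[t]/(t^2-1)$, and both map onto the diagonal in $K_0(\wh D)=K_0(\wh B)^2$. Let $P=\Cone(\id_B)$, which has class $t$, and let
\[
M=B\oplus B[1],\qquad N=\Cone(C\xrightarrow{\,z\,}C)\oplus\Cone(C\xrightarrow{z-1}C)[1].
\]
The fibers of $N$ at $z=0$ and $z=1$ are isomorphic to $M\oplus P[1]$ and $M\oplus P$. The two inclusions of $M$ define a homotopy equivalence $\phi:M_D\to N_D$. Its torsion is $(1,t)$, which is not diagonal. So $(M,N,\phi)$ does not descend. This shows that statement (d) of Theorem \ref{main} requires the restriction on the grading.

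\subsection{General diagrams with negative degrees}
The equivalence of (a) and (b) in Theorem \ref{general} fails for arbitrary gradings, even if one asks only for a Morita equivalence. Let $k=\mathbb F_2$, and let $I$ be the additive group $\Qb$, regarded as a category with one object. Take the constant diagram with value
\[
A=k[x_1^{\pm1},x_2^{\pm1},\dots]\otimes{\textstyle\bigwedge}(\xi_2,\xi_3,\dots),\qquad |x_n|=0,\quad|\xi_n|=-1 .
\]
An object $V=(E,a)$ of the homotopy limit has a monodromy homomorphism $\Qb\to(H^0\End E)^\times$, given by the components of $a$ of length one.

Consider first the trivial structure. Then $E$ is pulled back from a cohesive module $E'$ over a subalgebra $A'$ in finitely many of the variables. Writing $A=A'\otimes A''$, we have $H^*\End E=H^*\End E'\otimes A''$. The first factor is a module-finite algebra over the finitely generated commutative ring $A'$. So it is residually finite, by Krull's intersection theorem and the Nullstellensatz. The second factor is residually finite too, as it retracts onto its subalgebras in finitely many variables. Hence so is the tensor product. Since $\Qb$ has no nontrivial finite quotient, the monodromy is trivial.

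The group $\Qb$ has no higher cohomology with constant coefficients in an $\mathbb F_2$-vector space. Filtering by length, we see that $\Hom(RE_1,V)\to\Pc_A(E_1,E)$ is a quasi-isomorphism for every $E_1\in\Pc_A$. Taking $V=RE$ shows that $R$ is quasi-fully faithful. Taking $E_1=E$ and lifting the class of the identity shows that $V$ is homotopy equivalent to $RE$. So $R$ is a quasi-equivalence.

Now put $h=0$, $dx_n=0$ and $d\xi_n=x_n^n-x_{n-1}$. Then $A$ is a Koszul resolution of the group algebra $k[\Qb]$, with $x_n$ mapping to the group element $1/n!$. For each $r\in\Qb$ choose $a_r\in A^0$ lifting the group element $r$. Each $a_ra_{r'}-a_{r+r'}$ is a boundary, and $H^qA=0$ for $q<0$. So the equation $\partial a+a\cdot a=0$ can be solved by induction on the length. The resulting object $(A,a)$ has nontrivial monodromy, whereas every retract of an object $RE$ has trivial monodromy. So for this structure $R$ is not a Morita equivalence.

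\end{document}
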